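\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmintro}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[Satellite operators and the homology metric]{A direct proof that strong winding number one satellites preserve the homology metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cochran and Harvey proved that a satellite operator $P$ of strong winding number $\pm1$ preserves the homology metric on knot concordance classes and is quasi-surjective. We give a short, self-contained proof, valid in all four of their categories at once. Attaching one thickened copy of the pattern exterior to the zero-framed surgery on $K\#-J$ produces a homology cobordism to the zero-framed surgery on $P(K)\#-P(J)$. This gives the equality of distances. Quasi-surjectivity follows by counting crossing changes.
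\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Oriented knots $K$ and $J$ in $S^3$ are \emph{concordant} when $K\#-J$ bounds a smooth disk in $B^4$, where $-J$ is the reversed mirror image of $J$. The concordance classes form a group $\C$. Three variants arise by relaxing the requirements on the disk. It may be smooth in a smooth manifold homeomorphic to $B^4$, or locally flat in $B^4$, or smooth in a smooth $\Z[\frac1n]$-homology ball, for a fixed $n\neq0$. The resulting groups are $\C^{ex}$, $\C^{top}$ and $\C^{1/n}$. We write $\C^*$, with $*\in\{\varnothing,ex,top,1/n\}$, for any of the four.

Cochran and Harvey \cite{CH} equipped $\C^*$ with a pseudo-metric $d_H^*$, the \emph{homology metric}, which measures the size of a $4$-manifold needed to fill the zero-framed surgery on $K\#-J$. A \emph{pattern}, that is, a knot $P$ in a solid torus, acts on $\C^*$ by sending $K$ to its satellite $P(K)$. This operator is \emph{quasi-surjective} if every class lies within a fixed distance of its image. Our purpose is to give a simpler proof of the following result, which is \cite[Theorem 6.6]{CH}. The remaining definitions are in Sections~\ref{sec:norms} and~\ref{sec:satellites}.

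\begin{thmintro}
Let $P$ be a pattern of strong winding number $\pm1$. For each $*\in\{\varnothing,ex,top,1/n\}$ the operator $P:\C^*\to\C^*$ is quasi-surjective, and
$$
d_H^*(P(K),P(J))=d_H^*(K,J)\quad\text{for all knots $K$ and $J$.}
$$
Thus $P$ is a quasi-surjective isometric embedding of $\C^{ex}$, $\C^{top}$ and $\C^{1/n}$, and also of $\C$ if the smooth $4$-dimensional Poincar\'e conjecture holds.
\end{thmintro}

The theorem strengthens the injectivity theorem of Cochran, Davis and Ray \cite[Theorem 5.1]{CDR}. Since some of these operators are not surjective on $\C^{ex}$ \cite{ALev}, it provides self-similarities of the kind conjectured in \cite{CHL}.

The proof in \cite{CH} follows \cite{CDR}. It first rewrites $P(J)\#-P(K)$, up to concordance, as $R(J\#-K)$ for an auxiliary pattern $R$ that depends on $K$. One must then know that $R$ again has strong winding number $\pm1$, and that its value $R(U)$ on the unknot is slice. A slice disk for $R(U)$ is the input to the homology cobordism theorem of Cochran, Franklin, Hedden and Horn \cite[Theorem 2.1]{CFHH} and to its refinement \cite[Corollary 4.4]{CDR}, which controls the fundamental group. Quasi-surjectivity is obtained separately, from a slice genus estimate and a surgery argument comparing the slice genus with the homology norm.

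We use none of these steps. The zero-framed surgery on $K\#-J$ consists of the two knot exteriors joined by $T\times[-1,1]$, where $T$ is a torus. The pattern exterior $N$ has $T$ as one of its boundary components, so $N\times[-1,1]$ can be attached along this product like a handle. Its two ends insert a copy of $N$ next to each knot exterior, and so apply $P$ to both knots simultaneously. The homology and the fundamental group of the resulting cobordism are read off from those of knot exteriors (Proposition~\ref{prop:cobordism}).

The closest earlier idea is due to Davis and Ray \cite{DR}. They regard $N$ as a homology cylinder in the sense of J.~Levine \cite{JLev}, and they use the product of $N$ with an interval, as Levine did, to show that it is invertible up to homology cobordism. They recover injectivity by letting a group of such cylinders act on concordance classes of knots in homology spheres. Our handle is that same product. What we add is the observation that attaching it directly to the zero-framed surgery proves the metric statement, with no group action and no enlargement of $\C^*$. The lemmas of Section~\ref{sec:norms} are standard, and we include their proofs. Gluing a homology cobordism onto a filling to compare norms is as in \cite[Proposition 3.7]{CH}.

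\section{Homology norms on concordance classes}\label{sec:norms}

Fix $*$. Put $\Lambda=\Z[\frac1n]$ if $*=1/n$, and $\Lambda=\Z$ otherwise. Manifolds are compact, connected and oriented. They are smooth, except that fillings may be topological when $*=top$. We write $E_K$ for the exterior of $K$ and $M_K$ for its zero-framed surgery. Recall that $E_K$ has the homology of a circle, and that a meridian normally generates $\pi_1(E_K)$.

\subsection{The homology norm}

Of the two equivalent definitions in \cite[Section 3]{CH}, we use the one phrased in terms of $M_K$.

\begin{defn}\label{def:norm}
A \textbf{filling} of $M_K$ is a $4$-manifold $W$ with $\partial W=M_K$ such that
\begin{itemize}
\item[(F1)] $H_1(M_K;\Lambda)\to H_1(W;\Lambda)$ is an isomorphism, and
\item[(F2)] if $*\neq 1/n$, the meridian of $K$ normally generates $\pi_1(W)$.
\end{itemize}
The \textbf{homology norm} $\|K\|_H^*$ is the minimum of $\frac12(\beta_2(W)+|\sigma(W)|)$ over all fillings, and $d_H^*(K,J)=\|K\#-J\|_H^*$.
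\end{defn}

That $d_H^*$ and the satellite operators descend to $\C^*$, where $d_H^*$ is a pseudo-metric, belongs to the setting of the theorem. Our arguments concern individual knots and do not use it. The following lemma is needed only to pass from ``distance preserving'' to ``embedding''.

\begin{lem}\label{lem:positive}
If $d_H^*(K,J)=0$ then $K=J$ in $\C^*$, provided that $*\neq\varnothing$ or that the smooth $4$-dimensional Poincar\'e conjecture holds.
\end{lem}

\begin{proof}
Take a filling $W$ of $M_{K\#-J}$ with $\beta_2(W)=0$, and attach a $2$-handle along the meridian so as to undo the surgery. The result $V$ has boundary $S^3$, and $K\#-J$ bounds the cocore of the handle. By (F1) we have $H_1(V;\Lambda)=0$ and $\beta_2(V)=0$, so $V$ is a $\Lambda$-homology ball by duality. This settles $*=1/n$. In the other cases $V$ is simply connected by (F2), hence contractible. By Freedman's theorem \cite{Fr}, a contractible $4$-manifold with boundary $S^3$ is homeomorphic to $B^4$. Finally, if $V$ is smooth and the conjecture holds, then $V\cup B^4$ is diffeomorphic to $S^4$. The exterior of a smooth $4$-ball in $S^4$ is a standard ball \cite{Pal}, so $V$ is diffeomorphic to $B^4$.
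\end{proof}

\subsection{Surgery on the difference of two knots}

Identify the boundary of each knot exterior with a fixed torus $T$, so that the oriented meridian and preferred longitude become fixed curves $\mu$ and $\lambda$. Using these identifications, form
$$
M(K,J)=E_K\ \cup\ \bigl(T\times[-1,1]\bigr)\ \cup\ -E_J .
$$
The next fact is well known; see for example \cite[Section 2]{Man}.

\begin{lem}\label{lem:surgery}
$M(K,J)$ is the zero-framed surgery on $K\#-J$, with meridian $\mu$.
\end{lem}

\begin{proof}
Divide $T$ into two annuli $A$ and $A'$ with cores parallel to $\mu$. The knot with exterior $-E_J$ and positive meridian $\mu$ is $-J$. Hence $E_K\cup(A\times[-1,1])\cup-E_J$ is the usual decomposition of the exterior of $K\#-J$. The remainder $A'\times[-1,1]$ is a solid torus, so $M(K,J)$ is a Dehn surgery on $K\#-J$. The Mayer--Vietoris sequence gives $H_1(M(K,J))\cong\Z$, which forces the surgery to be zero-framed.
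\end{proof}

From now on we compute $d_H^*(K,J)$ using fillings of $M(K,J)$.

\begin{lem}\label{lem:crossing}
If $K$ and $J$ differ by $c$ crossing changes, then $d_H^*(K,J)\leq c$.
\end{lem}

\begin{proof}
Since $|\sigma|\leq\beta_2$, it is enough to find a filling of $M(K,J)$ with $\beta_2=c$. For $c=0$ take $E_K\times[-1,1]$. Now let $W$ fill $M(K,J)$, and let $J'$ be obtained from $J$ by one crossing change. This change is effected by $\pm1$-surgery on an unknot $\gamma\subset E_J$ that has linking number zero with $J$. Because $\gamma$ is null-homologous in $E_J$, the surgery turns $E_J$ into $E_{J'}$ preserving both $\mu$ and $\lambda$. Attach the corresponding $2$-handle to $W$. The boundary becomes $M(K,J')$, the group $\pi_1$ passes to a quotient, $H_1$ is unchanged, and $\beta_2$ increases by one. So we obtain a filling of $M(K,J')$, and the lemma follows by induction.
\end{proof}

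\section{Satellite operators and a homology cobordism}\label{sec:satellites}

Let $P$ be an oriented knot in the solid torus $ST=S^1\times D^2$. Its \textbf{winding number} $w$ is its class in $H_1(ST)=\Z$. Identify $\partial ST$ with $T$ so that $\mu=\{1\}\times\partial D^2$ and $\lambda=S^1\times\{1\}$. The \textbf{satellite} $P(K)$ is the image of $P$ in $E_K\cup_T ST=S^3$. If $N$ denotes the exterior of $P$ in $ST$, then $\partial N$ consists of $T$ and a second torus $T'$, and
\begin{equation}\label{eq:exterior}
E_{P(K)}=E_K\cup_T N .
\end{equation}
For the unknot $U$, the piece $E_U$ is a solid torus in which $\lambda$ bounds a disk. Therefore
\begin{equation}\label{eq:unknot}
\pi_1(E_{P(U)})=\pi_1(N)/\ncl{\lambda},
\end{equation}
where $\ncl{\,\cdot\,}$ denotes normal closure.

Let $m,\ell\subset T'$ be the meridian and preferred longitude of $P(U)$. By \eqref{eq:unknot}, $\ell$ is homologous in $N$ to a multiple of $\lambda$, and $\lambda$ is null-homologous in every $E_K$. So the same curves $m$ and $\ell$ are the meridian and preferred longitude of $P(K)$ for every $K$. In $H_1(E_{P(K)})$ we have $[\mu]=w[m]$, since $\mu$ links $P(K)$ algebraically $w$ times.

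\begin{defn}[{\cite[Definition 1.1]{CDR}}]
The pattern $P$ has \textbf{strong winding number $\pm1$} if $\mu$ normally generates $\pi_1(E_{P(U)})$.
\end{defn}

Abelianizing shows that such a pattern has $w=\pm1$.

\begin{prop}\label{prop:cobordism}
For any pattern $P$ and knots $K$ and $J$, there is a smooth cobordism $X$ from $M=M(K,J)$ to $M'=M(P(K),P(J))$ with the following properties.
\begin{enumerate}
\item If $w$ is a unit in $\Lambda$, then $H_*(X,M;\Lambda)=0=H_*(X,M';\Lambda)$.
\item If $P$ has strong winding number $\pm1$, then $\pi_1(X)$ is normally generated by the meridian $\mu\subset M$, and also by the meridian $m\subset M'$.
\end{enumerate}
\end{prop}

\begin{proof}
Define
$$
X=\bigl(M\times[0,1]\bigr)\ \cup\ \bigl(N\times[-1,1]\bigr),
$$
identifying $T\times[-1,1]\subset\partial N\times[-1,1]$ with the copy of $T\times[-1,1]$ in $M\times\{1\}$, and rounding corners. The attaching region is connected, so the orientation of $M\times[0,1]$ extends over $X$. In the upper boundary, $T\times[-1,1]$ has been replaced by the rest of $\partial(N\times[-1,1])$. By \eqref{eq:exterior}, that boundary is now
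$$
\underbrace{E_K\cup\bigl(N\times\{-1\}\bigr)}_{E_{P(K)}}\ \cup\ \bigl(T'\times[-1,1]\bigr)\ \cup\ \underbrace{\bigl(N\times\{1\}\bigr)\cup-E_J}_{-E_{P(J)}} .
$$
The middle piece matches $m$ with $m$ and $\ell$ with $\ell$, so this is $M'$.

Collapsing the interval factors, we see that $X$ has the homotopy type of the space $Y$ formed by gluing $E_K$, $E_J$ and $N$ along a single copy of $T$. Under this equivalence $M$ corresponds to $E_K\cup_T E_J$, and the two meridians correspond to the curves $\mu$ and $m$ on $\partial N$.

(1) Two excisions give
$$
H_*(X,M;\Lambda)\cong H_*(N,T;\Lambda)\cong H_*(E_{P(K)},E_K;\Lambda).
$$
Both knot exteriors are homology circles, and the inclusion between them is multiplication by $w$ on $H_1$. So these groups vanish when $w$ is a unit. Then $H_k(X,M';\Lambda)\cong H^{4-k}(X,M;\Lambda)=0$ by duality and universal coefficients.

(2) The space $Y$ is the union of $E_{P(K)}$ and $E_{P(J)}$ along the connected set $N$. Hence $\pi_1(Y)$ is generated by the images of these two knot groups, each of which is normally generated by $m$. On the other hand, killing $\mu$ kills the images of $\pi_1(E_K)$ and $\pi_1(E_J)$, and in particular kills $\lambda$. By \eqref{eq:unknot}, $\pi_1(Y)/\ncl{\mu}$ is therefore a quotient of
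$$
\pi_1(N)/\ncl{\mu,\lambda}=\pi_1(E_{P(U)})/\ncl{\mu},
$$
which is trivial by hypothesis.
\end{proof}

\section{Metric properties of satellite operators}\label{sec:metric}

\subsection{Winding number $\pm1$}

\begin{prop}\label{prop:quasionto}
Every pattern $P$ of winding number $\pm1$ is quasi-surjective on $(\C^*,d_H^*)$.
\end{prop}

\begin{proof}
The knot $P$ is homotopic in $ST$ to the core circle, suitably oriented. A generic homotopy converts it to that circle by a finite number $c$ of crossing changes inside $ST$. Given $K$, let $J=K$ if $w=1$, and let $J$ be the reverse of $K$ if $w=-1$. The same $c$ crossing changes, performed in $E_J\cup_T ST$, convert $P(J)$ to $K$. By Lemma~\ref{lem:crossing}, $d_H^*(P(J),K)\leq c$, and $c$ depends only on $P$.
\end{proof}

\begin{thm}\label{thm:main}
Let $P$ be a pattern of strong winding number $\pm1$. For each $*\in\{\varnothing,ex,top,1/n\}$ the operator $P:\C^*\to\C^*$ is quasi-surjective, and
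$$
d_H^*(P(K),P(J))=d_H^*(K,J)\quad\text{for all knots $K$ and $J$.}
$$
Thus $P$ is a quasi-surjective isometric embedding of $\C^{ex}$, $\C^{top}$ and $\C^{1/n}$, and also of $\C$ if the smooth $4$-dimensional Poincar\'e conjecture holds.
\end{thm}

\begin{proof}
Quasi-surjectivity is Proposition~\ref{prop:quasionto}. Let $X$, $M$ and $M'$ be as in Proposition~\ref{prop:cobordism}. Given a filling $W$ of $M$, put $W'=W\cup_M X$, so that $\partial W'=M'$. Since $X$ is smooth, $W'$ is smooth whenever $W$ is.

By excision and property (1), the inclusion $W\subset W'$ is an isomorphism on homology with coefficients in $\Lambda$, hence in $\Q$. It preserves intersection numbers, so $W$ and $W'$ have the same $\beta_2$ and the same signature.

We check that $W'$ is a filling. On $H_1(-;\Lambda)$, the inclusions $M\subset W\subset W'$ and $M\subset X$ are isomorphisms, and hence so is $X\subset W'$. The inclusion $M'\subset X$ is one as well, which gives (F1). For (F2), note that $\pi_1(W')$ is generated by the images of $\pi_1(X)$ and $\pi_1(W)$. Killing $m$ kills the first of these by property (2). It therefore kills $\mu$, and with it the second.

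Thus $d_H^*(P(K),P(J))\leq d_H^*(K,J)$. Properties (1) and (2) are symmetric in $(M,\mu)$ and $(M',m)$, so gluing $-X$ to a filling of $M'$ proves the opposite inequality. The last assertion of the theorem follows from Lemma~\ref{lem:positive}.
\end{proof}

\subsection{Other non-zero winding numbers}

When $*=1/n$, condition (F2) is empty, and the equality of distances used only property (1). The same argument therefore proves the following statement, whose case $w=n$ is the isometry assertion of \cite[Theorem 6.8]{CH}.

\begin{thm}\label{thm:fractional}
If the winding number of $P$ is a unit in $\Z[\frac1n]$, then $P$ is an isometric embedding of $(\C^{1/n},d_H^{1/n})$ into itself. \qed
\end{thm}

We make no claim of quasi-surjectivity when $|w|>1$.

\end{document}
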